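\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1.}}
\newcommand{\proofclaim}[1]{\par\medskip\noindent{\bf Proof of Claim #1.}}

\begin{document}

\centerline{\Large\bf Core congestion begins at twice the thinness}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} We study how small a congested ball can be in a negatively curved network. Chepoi, Dragan, and Vax\`es (2017) showed that, for every finite set $X$ of vertices of a graph with $\tau$-thin geodesic triangles, some ball of radius $3\tau+\frac12$ intercepts half of the pairs of $X$. We reduce this radius to $2\tau+\lfloor\delta/4\rfloor+1\le\frac94\tau+1$, where $\delta$ is the hyperbolicity of the metric space $X$. We also prove that some ball of radius $2\tau+1$ intercepts more than $\frac5{12}$ of the pairs. In geodesic metric spaces the two radii are $2\tau+\delta/4$ and $2\tau$.

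Our second main result shows that the term $2\tau$ is optimal in both statements: there are graphs in which every ball of radius $(2-\epsilon)\tau$ intercepts only $O(|X|/\epsilon)$ pairs. Hence, for every $0<\alpha\le\frac5{12}$, the least radius that guarantees a fraction $\alpha$ of the traffic is $(2+o(1))\tau$ in graphs and exactly $2\tau$ in geodesic spaces. For $\alpha=\frac12$ the optimal factor lies between $2$ and $\frac94$.}

\section{Introduction}

In many large networks a substantial part of all shortest paths crosses one small region, called the core. Narayan and Saniee \cite{NaSa} related this to negative curvature by experiments, and Jonckheere, Lou, Bonahon, and Baryshnikov \cite{JLBB} conjectured that negative curvature always forces it; see \cite{BaTu,Ya} for related work. The existence of cores was proved by Chepoi, Dragan, and Vax\`es \cite[Theorem 1]{CDV}. If the geodesic triangles of a graph are $\tau$-thin and $X$ is a finite set of vertices, they find a ball of radius $3\tau+\frac12$ that meets all geodesics between half of the pairs of $X$. (Their theorem also states the radius $4\delta$ for $\delta$-hyperbolic graphs. Here we deal with the bound in terms of $\tau$.) Their argument was later used by Chakraborty and Vax\`es \cite{ChVa} to approximate geodesic centers. Zhang \cite{Zh} obtained cores in convex manifolds of constant negative curvature, with a fraction of traffic that depends on the dimension. Long paths show that the fraction $\frac12$ cannot be increased, so the quantity left to optimize is the radius.

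In this paper we show that the radius $2\tau+\lfloor\delta/4\rfloor+1$ suffices for half of the pairs, where $\delta$ is the hyperbolicity of $X$ alone. This radius is at most $\lfloor 9\tau/4\rfloor+1$, and it equals $2\tau+1$ whenever $\delta<4$. For every value of $\delta$, the radius $2\tau+1$ suffices for $\frac5{12}$ of the pairs (Theorem~\ref{core}).

Our second main result is that congestion can disappear below the radius $2\tau$. We construct graphs in which each ball of radius $(2-\epsilon)\tau$ intercepts only a linear number of pairs (Theorem~\ref{lower}). The two results determine the optimal radius asymptotically for all fractions up to $\frac5{12}$. For the fraction $\frac12$ a gap of $\tau/4$ remains: we have not been able to decide whether $2\tau+O(1)$ is enough there.

The proof in \cite{CDV} takes a median of $X$ in the discrete injective hull of the graph and moves it to a nearby vertex. We keep the idea of a median in an injective hull, but we place the center of the ball on a geodesic of the dual object, a maximum-length assignment of $X$ to itself. The duality between medians and pairings goes back to Gerstel and Zaks \cite{GeZa} and is developed in \cite{BCCV,ChVa}. Any three assigned pairs span a weighted octahedron, and our main step is a combinatorial statement about its twelve edges. The lower bound comes from a simplex with a strictly convex norm close to the $\ell_1$-norm.

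\section{Preliminaries}

\subsection{Graphs and geodesic spaces}
Throughout, $G$ is either a connected unweighted graph, possibly infinite, or a geodesic metric space, and $d$ is its metric. The {\it points} of a graph are its vertices and its {\it geodesics} are its shortest paths. We write $[x,y]$ for a geodesic between $x$ and $y$, and $B(m,r)$ for the closed ball with center $m$ and radius $r$. A {\it profile} is a finite set of at least two points.

\subsection{Cores}
A ball {\it intercepts} a pair $\{a,b\}$ if it meets every geodesic between $a$ and $b$. Let $D_{ab}(m)$ be the supremum of $d(m,[a,b])$ over all these geodesics. The function $D_{ab}$ is $1$-Lipschitz, and $B(m,r)$ intercepts $\{a,b\}$ exactly when $D_{ab}(m)\le r$. As in \cite{CDV}, $G$ has an {\it $(\alpha,r)$-core} if for each profile $X$ some ball of radius $r$ intercepts more than $\alpha\binom{|X|}{2}$ pairs of distinct points of $X$.

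\section{Gromov hyperbolicity}

\subsection{Definitions and properties}
The {\it Gromov product} is $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. It is nonnegative and satisfies $(y|z)_x+(x|z)_y=d(x,y)$. A metric space is {\it $\delta$-hyperbolic} if $(x|y)_v\ge\min\{(x|z)_v,(y|z)_v\}-\delta$ for all its points $v,x,y,z$. This is the same as requiring that the largest of the sums $d(v,x)+d(y,z)$, $d(v,y)+d(x,z)$, $d(v,z)+d(x,y)$ always exceeds the second largest by at most $2\delta$.

We say that $G$ has {\it $\tau$-thin triangles} if $d(y',z')\le\tau$ whenever $y'$ and $z'$ are points of geodesics $[x,y]$ and $[x,z]$ with $d(x,y')=d(x,z')\le(y|z)_x$. For graphs we take $\tau$ to be an integer. The next fact is standard \cite{BrHa,CCD}.

\begin{lemma}\label{thin-hyp}
A geodesic space with $\tau$-thin triangles is $\tau$-hyperbolic. A graph with $\tau$-thin triangles is $(\tau+\frac12)$-hyperbolic.
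\end{lemma}

\begin{proof}
Let $k=\min\{(x|z)_v,(y|z)_v\}$, rounded down in the case of a graph. The points at distance $k$ from $v$ on $[v,x]$ and $[v,y]$ are both within $\tau$ of the corresponding point of $[v,z]$. Hence $d(x,y)\le d(v,x)+d(v,y)-2k+2\tau$, that is, $(x|y)_v\ge k-\tau$.
\end{proof}

All our intercepting balls come from two applications of thinness.

\begin{lemma}\label{two-steps}
Let $G$ have $\tau$-thin triangles, let $m$ be a point of a geodesic $[z,z']$, and let $s=d(z,m)$. If $(a|b)_z\le s\le(a|z')_z$, then $D_{ab}(m)\le2\tau$. If $G$ is a graph and $(a|b)_z-\frac12\le s\le(a|z')_z$, then $D_{ab}(m)\le2\tau+1$.
\end{lemma}

\begin{proof}
Let $y$ be the point of a geodesic $[z,a]$ at distance $s$ from $z$. Then $d(m,y)\le\tau$. If $s\ge(a|b)_z$, then $d(a,y)\le(z|b)_a$, so $y$ is within $\tau$ of every geodesic $[a,b]$. In a graph the only other possibility is $s=(a|b)_z-\frac12$. Then $y\ne a$, and the same reasoning applies to the vertex following $y$ on $[z,a]$.
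\end{proof}

\subsection{Medians and assignments}
We use Egerv\'ary's duality theorem for the assignment problem \cite[Chapter 17]{Sch}: for every real square matrix $(c_{ij})$ there are a permutation $\sigma$ and numbers $f_i,g_j$ such that $f_i+g_j\ge c_{ij}$ for all $i,j$, with equality when $j=\sigma(i)$. If the matrix is integral, then the $f_i$ and $g_j$ can be chosen integral.

\begin{lemma}\label{assignment}
For every finite metric space $X$ there are a permutation $\sigma$ of $X$ and a function $h:X\to[0,\infty)$ such that $h(x)+h(y)\ge d(x,y)$ for all $x,y\in X$, with equality when $y=\sigma(x)$. If all distances are integers, then $2h$ can be chosen integral.
\end{lemma}

\begin{proof}
Apply Egerv\'ary's theorem to the distance matrix and put $h=(f+g)/2$. The inequalities hold because $d$ is symmetric, and $x=y$ gives $h\ge0$. Since $\sum_x(h(x)+h(\sigma(x)))=\sum_x(f_x+g_x)=\sum_xd(x,\sigma(x))$, those with $y=\sigma(x)$ are equalities.
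\end{proof}

The function $h$ is a median of $X$ in the injective hull of $X$ \cite{Dr,Is}, although we will need only the properties listed in the lemma.

\section{Existence of smaller cores}

This section is devoted to our first main result.

\begin{theorem}[Smaller cores]\label{core}
Let $G$ be a graph (respectively, a geodesic space) with $\tau$-thin triangles, and let $X$ be a profile of $n$ points such that $(X,d)$ is $\delta$-hyperbolic. Then
\begin{itemize}
\item[(a)] some ball of radius $2\tau+\lfloor\delta/4\rfloor+1$ (respectively, $2\tau+\delta/4$) intercepts at least $n^2/4$ pairs of $X$;
\item[(b)] some ball of radius $2\tau+1$ (respectively, $2\tau$) intercepts at least $5n^2/24$ pairs of $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Write the radius in (a) as $2\tau+\rho$ and the radius in (b) as $r_0$. The case $n=2$ is trivial, so let $n\ge3$. We may assume that
\begin{equation}\label{leaves}
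(x|y)_a>0\quad\text{for all }a\in X\text{ and }x,y\in X\setminus\{a\}.
\end{equation}
Indeed, attach a pendant edge (a segment of length $1$) to each point of $X$ and replace $X$ by the set of tips. The new profile is $\delta$-hyperbolic, since the three distance sums of four distinct points all grow by $4$. Triangles remain $\tau$-thin, since two points compared in the definition either coincide or are already compared in a triangle of $G$. Finally, contracting the new edges does not increase distances. So a ball intercepting some pairs of tips gives a ball of $G$ of the same radius intercepting the original pairs.

Take $\sigma$ and $h$ from Lemma~\ref{assignment} and call the $n$ pairs $(x,\sigma(x))$ {\it links}. If $v$ is one end of a given link, then $v'$ denotes the other end. For each $a\in X$ some link $(y,y')$ avoids $a$, and by \eqref{leaves}
$$h(y)+h(y')+2h(a)\ge d(y,a)+d(a,y')>d(y,y')=h(y)+h(y').$$
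Thus $h$ is positive. For $x,y\in X$, equal or not, define the {\it weight}
$$w(xy)=\tfrac12\bigl(h(x)+h(y)-d(x,y)\bigr)\ge0.$$
Consider two links $(z,z')$ and $(a,a')$, and let $H=h(z)+h(z')+h(a)+h(a')$. The three distance sums of their ends are $H$, $H-2w(za)-2w(z'a')$, and $H-2w(za')-2w(z'a)$. Hyperbolicity of $X$ gives
\begin{equation}\label{four}
\min\{w(za)+w(z'a'),\ w(za')+w(z'a)\}\le\delta,
\end{equation}
and in particular
\begin{equation}\label{three}
\min\{w(za),\ w(z'a)\}\le\delta.
\end{equation}

We say that a pair $ab$ {\it dominates} a triple $vab$ if $w(ab)>w(va)+w(vb)$. Let $(z,z')$ be a link and let $a,b\in X$. The pair $ab$ is {\it bad} for this link if at least one of the following holds:
\begin{itemize}
\item[(B1)] $ab$ dominates both $zab$ and $z'ab$;
\item[(B2)] for some $v\in\{z,z'\}$, called the {\it apex}, $ab$ dominates $vab$, $w(va)\le w(v'a)$, and $w(vb)\le w(v'b)$.
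\end{itemize}
Otherwise $ab$ is {\it good}. A pair satisfying (B2) has the {\it cost}
$$\kappa=\min\{w(ab)-w(va)-w(vb),\ w(v'a)-w(va),\ w(v'b)-w(vb)\}\ge0.$$
Such a pair is {\it cheap} if $\kappa\le\delta/2$ and $w(ab)<\max\{w(v'a),w(v'b)\}$.

\claim{1} For every link $(z,z')$ there are points $m_0,m_z,m_{z'}$ with the following properties. Each good pair is intercepted by all three balls $B(m_0,r_0)$, $B(m_z,2\tau+\rho)$, and $B(m_{z'},2\tau+\rho)$. Each cheap pair with apex $v$ is intercepted by $B(m_v,2\tau+\rho)$. Moreover, if $ab$ is good or cheap, then $a\ne b$.

\proofclaim{1} Fix a geodesic $[z,z']$ and put $t=h(z)$. Let $m(s)$ be the point of $[z,z']$ at distance $s$ from $z$, with $m(s)=z'$ for $s>d(z,z')$; in a graph, $s$ must be an integer. For a pair $ab$ and $c\in\{a,b\}$, put
$$p=w(ab)-w(za)-w(zb),\qquad q=w(z'a)+w(z'b)-w(ab),\qquad \varphi_c=w(z'c)-w(zc).$$
Then $p+q=\varphi_a+\varphi_b$. Since $w(zz')=0$, expanding the Gromov products gives
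\begin{equation}\label{products}
(a|b)_z=t+p,\quad (c|z')_z=t+\varphi_c,\quad (a|b)_{z'}=h(z')-q,\quad (c|z)_{z'}=h(z')-\varphi_c.
\end{equation}
Call the four intervals $[p,\varphi_c]$ and $[\varphi_c,q]$ the {\it windows} of $ab$. Some of them may be empty, and by \eqref{products} all are contained in $[-h(z),h(z')]$. Lemma~\ref{two-steps}, applied from $z$ or from $z'$, shows that
\begin{equation}\label{window}
D_{ab}(m(s))\le2\tau\quad\text{whenever $s-t$ lies in a window of $ab$.}
\end{equation}

Suppose that $ab$ is good. We assert that either $0$ lies in a window of positive length, or $p\le\varphi_a=0\le q$. If $p\le0\le q$, this follows by looking at the sign of $\varphi_a$. If $p>0$, then $q\ge0$ because (B1) fails, and some $\varphi_c$ is negative because (B2) fails. So $[\varphi_c,q]$ is the required window. The case $q<0$ is symmetric.

Suppose that $ab$ is cheap with apex $z$, and let $\varphi_a\le\varphi_b$. For some $c\in\{a,b\}$ we have $w(ab)<w(z'c)$, whence $p\le w(ab)-w(zc)<\varphi_c\le\varphi_b$. The windows $[p,\varphi_b]$ and $[\varphi_a,q]$ therefore have the same positive length, and $\kappa=\min\{p,\varphi_a\}$ is the left end of one of them.

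If $a=b$, then $p-\varphi_a=\varphi_a-q=(z|z')_a\ge0$. No window has positive length, so the pair is not cheap. If it were good, we would have $p=q=0$ and $(z|z')_a=0$. Then $a\in\{z,z'\}$ by \eqref{leaves}, and $h(a)=0$ by \eqref{products}, which is impossible. This proves the last assertion of the claim.

It remains to choose $m_0$ and $m_z$; the point $m_{z'}$ is obtained by exchanging $z$ and $z'$. In a geodesic space take $m_0=m(t)$ and $m_z=m(t+\rho)$. Both $m(t)$ and $m(t+\kappa)$ are within $\rho$ of $m_z$ when $0\le\kappa\le\delta/2=2\rho$, so \eqref{window} gives the result.

In a graph take $m_0=m(\lceil t\rceil)$ and $m_z=m(\lfloor t\rfloor+\rho)$. Here $t$ and the ends of all windows are multiples of $\frac12$. Let $ab$ be good. If $t$ is an integer, we conclude as before. Otherwise $D_{ab}(m_0)\le2\tau+1$. Indeed, a window of positive length containing $0$ contains $\frac12$ or $-\frac12$, and then \eqref{window} applies to $m_0$ or to a neighbor of $m_0$. If instead $p\le\varphi_a=0\le q$, then the second part of Lemma~\ref{two-steps} applies to $m_0$ from $z'$. As $d(m_0,m_z)\le\rho-1$, we also get $D_{ab}(m_z)\le2\tau+\rho$. Finally, let $ab$ be cheap with apex $z$. Then $s=\lceil t+\kappa\rceil$ satisfies the condition of \eqref{window}. Since $\kappa\le\delta/2<2\rho$, we have $\kappa\le2\rho-\frac12$ and $\lfloor t\rfloor\le s\le\lfloor t\rfloor+2\rho$. Hence $d(m(s),m_z)\le\rho$, and Claim 1 is proved.

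\medskip
Now take three links $(z,z')$, $(a,a')$, $(b,b')$, with repetitions allowed, and regard them as the three pairs of opposite vertices of an octahedron. Its six vertices are treated as distinct even when they represent the same point of $X$. Each of its twelve edges joins ends of two links. We call the edge good, bad, or cheap according to its status for the third link.

\claim{2} The octahedron has at most seven bad edges. If it has seven, then at least two of them are cheap.

\proofclaim{2} An edge dominating a face is strictly heavier than the other two edges of that face, so each face is dominated by at most one edge. Choose the notation so that $z'a'$ is a bad edge of maximum weight, and name the eight faces as follows:
$$\begin{array}{llll}
T=zab,&U=z'ab,&V=za'b,&R=z'a'b,\\
T'=zab',&U'=z'ab',&V'=za'b',&R'=z'a'b'.
\end{array}$$
Call the six faces other than $R,R'$ {\it ordinary}. Every bad edge dominates a face, and no bad edge other than $z'a'$ can dominate $R$ or $R'$. So there are at most seven bad edges.

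Suppose that there are seven. Then each ordinary face $F=vxy$ is dominated by a bad edge $xy$ that dominates no other face, and this edge satisfies (B2) with apex $v$. Write $\kappa(F)$ for its cost, call $F$ cheap if this edge is cheap, and let $F^+=v'xy$ be the face on the other side of it. Call an edge {\it light} if its weight is at most $\delta/2$. Every ordinary face $F$ has three properties.

\smallskip
(i) {\it The two non-dominating edges of $F$ have weight at most $\delta$.} This follows from (B2) and \eqref{three}.

(ii) {\it Suppose that $F^+$ is dominated by some edge and $F$ is not cheap. Then $\kappa(F)>\delta/2$ and $F^+$ has no light edge.} The edge dominating $F^+$ is not $xy$, so $w(xy)<\max\{w(v'x),w(v'y)\}$. As $F$ is not cheap, $\kappa(F)>\delta/2$. By the definition of the cost, all edges of $F^+$ have weight at least $\kappa(F)$.

(iii) {\it If $F^+$ is ordinary and $F$ is not cheap, then $(F^+)^+\in\{R,R'\}$.} By (ii), the edge dominating $F^+$ has weight greater than $\delta$. It is a non-dominating edge of $(F^+)^+$, so this face is not ordinary by (i).

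\smallskip
Assume for a contradiction that at most one ordinary face is cheap. Exchanging $b$ and $b'$ if necessary, we may assume that $T$ is not cheap. The faces adjacent to $T$ are $T',U,V$, and $T'$ is adjacent to neither $R$ nor $R'$. So $T^+\in\{U,V\}$ by (iii). Exchanging the first two links if necessary, we have $T^+=U$ and $U^+=R$. Thus $T$ is dominated by $ab$ and $U$ by $z'b$. Properties (i) and (ii) and inequality \eqref{three} give
\begin{equation}\label{facts}
w(za)+\delta/2<w(z'a)\le\delta,\qquad w(z'b')\le\delta<w(z'b)\le w(z'a').
\end{equation}

We draw three conclusions from \eqref{facts}. First, \eqref{four} forces $w(za')+w(z'a)\le\delta$, so the edge $za'$ is light. Second, $z'a'$ dominates $R'$; otherwise it would satisfy (B2) with apex $b$, although $w(z'b)>w(z'b')$. Third, $U'$ is not dominated by $ab'$, since (B2) with apex $z'$ would require $w(z'a)\le w(za)$. So $U'$ is dominated by $z'a$ or by $z'b'$. Both have weight at most $\delta$, so the two non-dominating edges $e_1,e_2$ of $U'$ satisfy
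\begin{equation}\label{Uprime}
w(e_1)+w(e_2)+\kappa(U')\le\delta.
\end{equation}
In particular, $U'$ has a light edge.

The faces adjacent to $T'$ are $U'$, $V'$, and $T$. The first two have light edges, and $T^+=U\notin\{R,R'\}$. By (ii) and (iii), the face $T'$ is cheap. Hence $U'$ and $V'$ are not cheap. The faces $T',U,R'$ adjacent to $U'$ are all dominated, so $\kappa(U')>\delta/2$ by (ii). By \eqref{Uprime}, both $e_1$ and $e_2$ are light. Since $z'a$ is not light, they are the edges $ab'$ and $z'b'$. Now the three faces $T',V,R'$ adjacent to $V'$ are dominated, and they contain the light edges $ab'$, $za'$, $z'b'$, respectively. This contradicts (ii) for $F=V'$ and proves Claim 2.

\medskip
We finish by averaging. Let $N_g$ and $N_c$ count the triples $(L,a,b)$ in which $L$ is a link and $(a,b)\in X\times X$ is good, respectively cheap, for $L$. Each point of $X$ occurs exactly twice as an end of a link. Therefore the octahedra of the $n^3$ ordered triples of links have $12N_g$ good edges and $12N_c$ cheap edges in total. By Claim 2, each octahedron has either at least six good edges, or five good edges and at least two cheap ones. Hence
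$$2N_g+N_c\ge n^3\qquad\text{and}\qquad N_g\ge\tfrac5{12}n^3.$$
By Claim 1 and the first inequality, one of the $2n$ balls of radius $2\tau+\rho$ intercepts at least $n^2/2$ ordered pairs of distinct points. By the second, one of the $n$ balls of radius $r_0$ intercepts at least $5n^2/12$ such pairs. Passing to unordered pairs gives (a) and (b).
\end{proof}

For an integer $\tau$ we have $\lfloor(\tau+\frac12)/4\rfloor=\lfloor\tau/4\rfloor$. So Lemma~\ref{thin-hyp} eliminates $\delta$ from the statement.

\begin{corollary}\label{thin-core}
Every graph with $\tau$-thin triangles has a $(\frac12,\lfloor\frac94\tau\rfloor+1)$-core and a $(\frac5{12},2\tau+1)$-core. Every geodesic space with $\tau$-thin triangles has a $(\frac12,\frac94\tau)$-core and a $(\frac5{12},2\tau)$-core.
\end{corollary}

\begin{remark}
The additive term $1$ cannot be dropped for graphs. The complete graph $K_n$ has $0$-thin triangles, and a ball of radius less than $1$ intercepts only $n-1$ of its pairs.
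\end{remark}

\begin{remark}
As a consequence of \eqref{four}, Claim 2 is sharp. Give weight $0$ to $za,zb,ab'$, weight $1$ to $ab,zb',z'a,za'$, weight $2$ to $z'b',a'b$, weight $3$ to $z'b,a'b'$, and weight $6$ to $z'a'$. Then \eqref{four} holds with $\delta=2$, seven edges are bad, and all six ordinary faces have cost $\delta/2$.
\end{remark}

\section{A lower bound on the radius of cores}

We now show that the coefficient $2$ of $\tau$ cannot be lowered, however small a fraction of the traffic one asks for.

\begin{theorem}[No cores below twice the thinness]\label{lower}
Let $0<\epsilon<1$ and $n\ge2$. For every sufficiently large integer $\tau$ there are a finite graph with $\tau$-thin triangles and a profile $X$ of $n$ vertices such that each ball of radius $(2-\epsilon)\tau$ intercepts at most $4(n-1)/\epsilon$ pairs of $X$. For every $\tau>0$ there is a compact geodesic space with the same property.
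\end{theorem}

\begin{proof}
Put $\eta=\epsilon/8$ and equip $\mathbb R^n$ with the norm $\|x\|=\|x\|_1+\eta\|x\|_2$. Let $X=\{e_1,\dots,e_n\}$ be the standard basis and let $S$ be its convex hull. The diameter of $S$ is $2\lambda\le3$, where $\lambda=1+\eta/\sqrt2$. Equality in the triangle inequality for $\|\cdot\|$ forces equality for $\|\cdot\|_2$. So a point metrically between two others lies on the segment joining them, and the geodesics of $S$ are exactly the segments.

\claim{3} The space $S$ has $\lambda$-thin triangles.

\proofclaim{3} Let $a=\|y-x\|$, $b=\|z-x\|$, and $c=\|y-z\|$, where $0<a\le b$. The points of $[x,y]$ and $[x,z]$ at distance $s\le(a+b-c)/2$ from $x$ are at distance
$$s\Bigl\|\frac{y-x}a-\frac{z-x}b\Bigr\|=\frac sb\Bigl\|\Bigl(\frac ba-1\Bigr)(y-x)+(y-z)\Bigr\|\le\frac sb(b-a+c)\le\frac{b^2-(a-c)^2}{2b}\le\lambda$$
from each other. (The first inequality is the angular distance estimate of \cite{Ma}.) This proves Claim 3.

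\medskip
Next we approximate $S$ by graphs. For an integer $k\ge1$, choose a finite set $P$ with $X\subseteq P\subseteq S$ such that every point of $S$ is within $k^{-2}$ of $P$. Form a graph $G_k$ by joining any two distinct $x,y\in P$ with $\|x-y\|\le5/k$ by a new path of $\lceil k^2\|x-y\|\rceil\le5k$ edges. Let $\pi$ fix $P$ and map the vertices of each such path to equally spaced points of the segment from $x$ to $y$.

\claim{4} The graph $G_k$ is connected, and all its vertices $u,v$ satisfy
\begin{equation}\label{approx}
k^2\|\pi(u)-\pi(v)\|\le d(u,v)\le k^2\|\pi(u)-\pi(v)\|+23k.
\end{equation}
For each $\lambda'>\lambda$ and all sufficiently large $k$, its triangles are $\lfloor\lambda'k^2\rfloor$-thin.

\proofclaim{4} The images of adjacent vertices are within $k^{-2}$, which gives the left inequality. Given $x,y\in P$, cut the segment between them into $k$ equal parts and move each interior division point to a nearest point of $P$. Consecutive points are then within $\|x-y\|/k+2k^{-2}\le5/k$, so they coincide or are joined by a path of at most $k\|x-y\|+3$ edges. Hence $d(x,y)\le k^2\|x-y\|+3k$. Every vertex is within $5k$ edges of a point of $P$, and its image is within $5/k$ of that point. This gives the right inequality.

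Suppose that the last assertion fails for infinitely many $k$. For each such $k$ take vertices $x,y,z,y',z'$ violating the definition of thinness, and pass to a subsequence along which their images converge in $S$. By \eqref{approx}, their distances divided by $k^2$ converge to the distances between the limits, which we denote by the same letters. Then $y'\in[x,y]$, $z'\in[x,z]$, $\|y'-x\|=\|z'-x\|\le(y|z)_x$, and $\|y'-z'\|\ge\lambda'$. This contradicts Claim 3 and proves Claim 4.

\medskip
Given a large integer $\tau$, let $k=\lceil\sqrt{\tau/(1+\eta)}\,\rceil$. Then $\tau/k^2\le1+\eta$, and $\tau/k^2$ tends to $1+\eta>\lambda$ as $\tau$ grows. So we may assume that $G_k$ has $\tau$-thin triangles and that $23/k\le\epsilon/4$.

Fix a vertex $m$ and let $x=\pi(m)$. Suppose that $B(m,(2-\epsilon)\tau)$ contains a vertex $v$ of a geodesic between $e_i$ and $e_j$, where $i\neq j$, and let $y=\pi(v)$. By \eqref{approx}, $\|y-e_i\|+\|y-e_j\|\le\|e_i-e_j\|+23/k$. By the triangle inequality for $\|\cdot\|_2$, the same holds with $\|\cdot\|_1$ in place of $\|\cdot\|$. Since $\|y-e_i\|_1=2(1-y_i)$, we get $2(y_i+y_j)\ge2-\epsilon/4$. The coordinates of $y-x$ sum to zero, so
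$$2(y_i+y_j-x_i-x_j)\le\|y-x\|_1\le d(m,v)/k^2\le(2-\epsilon)(1+\eta)\le2-3\epsilon/4.$$
Therefore $x_i+x_j\ge\epsilon/4$. As $\sum_{i<j}(x_i+x_j)=n-1$, this holds for at most $4(n-1)/\epsilon$ pairs.

The last computation also applies to the ball of radius $(2-\epsilon)\lambda$ around any point $x$ of $S$, because $y_i+y_j=1$ on the segment $[e_i,e_j]$. Rescaling $S$ gives the assertion for geodesic spaces.
\end{proof}

Let $r_\alpha(\tau)$ be the least $r$ such that every graph with $\tau$-thin triangles has an $(\alpha,r)$-core. For $n\ge8/(\alpha\epsilon)$ we have $4(n-1)/\epsilon\le\alpha\binom n2$. Corollary~\ref{thin-core} and Theorem~\ref{lower} therefore give the following.

\begin{corollary}[The optimal radius]
For fixed $\alpha$ and $\tau\to\infty$,
$$(2-o(1))\tau\le r_\alpha(\tau)\le
\begin{cases}
2\tau+1&\text{if }0<\alpha\le\frac5{12},\\[2pt]
\lfloor\frac94\tau\rfloor+1&\text{if }\frac5{12}<\alpha\le\frac12.
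\end{cases}$$
For geodesic spaces with $\tau$-thin triangles, the corresponding radius equals $2\tau$ in the first range and lies between $2\tau$ and $\frac94\tau$ in the second.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BaTu} Y. Baryshnikov and G. H. Tucci, Asymptotic traffic flow in a hyperbolic network: definition and properties of the core, arXiv:1010.3304.

\bibitem{BCCV} L. B\'en\'eteau, J. Chalopin, V. Chepoi, and Y. Vax\`es, ABC(T)-graphs: an axiomatic characterization of the median procedure in graphs with connected and $G^2$-connected medians, arXiv:2206.03587.

\bibitem{BrHa} M. R. Bridson and A. Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{ChVa} D. Chakraborty and Y. Vax\`es, Additive approximation algorithm for geodesic centers in $\delta$-hyperbolic graphs, arXiv:2404.03812.

\bibitem{CCD} J. Chalopin, V. Chepoi, F. F. Dragan, G. Ducoffe, A. Mohammed, and Y. Vax\`es, Fast approximation and exact computation of negative curvature parameters of graphs, arXiv:1803.06324.

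\bibitem{CDV} V. Chepoi, F. F. Dragan, and Y. Vax\`es, Core congestion is inherent in hyperbolic networks, {\it Proc. SODA 2017}; arXiv:1605.03059.

\bibitem{Dr} A. W. M. Dress, Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups, {\it Adv. Math.} 53 (1984), 321--402.

\bibitem{GeZa} O. Gerstel and S. Zaks, A new characterization of tree medians with applications to distributed sorting, {\it Networks} 24 (1994), 23--29.

\bibitem{Is} J. R. Isbell, Six theorems about injective metric spaces, {\it Comment. Math. Helv.} 39 (1964), 65--76.

\bibitem{JLBB} E. Jonckheere, M. Lou, F. Bonahon, and Y. Baryshnikov, Euclidean versus hyperbolic congestion in idealized versus experimental networks, {\it Internet Math.} 7 (2011), 1--27.

\bibitem{Ma} L. Maligranda, Simple norm inequalities, {\it Amer. Math. Monthly} 113 (2006), 256--260.

\bibitem{NaSa} O. Narayan and I. Saniee, Large-scale curvature of networks, {\it Phys. Rev. E} 84 (2011), 066108.

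\bibitem{Sch} A. Schrijver, {\it Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Ya} M. Yancey, Negatively curved graphs, arXiv:1512.01281.

\bibitem{Zh} D. Zhang, Congestion in networks and manifolds, and fair-division problems, arXiv:2108.06436.

\end{thebibliography}

\end{document}
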